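\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Large global solutions with prescribed data]{Large global solutions of supercritical wave equations on $\R^{3+1}$ with data prescribed away from finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
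Consider $u_{tt}-\Delta u\pm u^p=0$ on $\R^{3+1}$ with $p\ge7$ odd. We show that any smooth data which are asymptotically homogeneous of the critical degree can be altered, in an arbitrarily small neighborhood of a finite set, so that the solution is smooth for all positive and negative times. No symmetry is assumed, and the only size condition is that the homogeneous limit be small in the focusing case. For radial data and the defocusing sign, the finite set is the origin alone. The solutions converge to self-similar ones and are stable under nonradial perturbations which are small in the critical Sobolev norm. This strengthens theorems of Krieger and Schlag. The proof cancels the error of an approximate solution, however large, by the self-interaction of randomly placed focusing waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the energy supercritical equation
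\begin{equation}\label{NLW}
\Box u+\mu u^p=u_{tt}-\Delta u+\mu u^p=0
\end{equation}
on $\R^{3+1}$. Here $p\ge7$ is an odd integer, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing). We write $u[t]=(u,u_t)(t)$ and
\[
\alpha=\frac2{p-1},\qquad s_c=\frac32-\alpha,\qquad \cH=\dot H^{s_c}(\R^3)\times\dot H^{s_c-1}(\R^3),\qquad r=|x|,\qquad \rho=|t|+|x|.
\]
Data which are small in the critical space $\cH$ have global solutions which scatter. For $p=7$, Krieger and Schlag \cite{KS} found smooth data of infinite $\cH$-norm whose solutions are global forward in time. These solutions are stable under a class of small, radial, compactly supported perturbations, and for $\mu=1$ their initial amplitude on $\{|x|\ge1\}$ can be arbitrarily large. They are obtained by regularizing radial self-similar solutions which are small inside the light-cone. The data are therefore very special.

Our aim is to show that the data of such solutions can be prescribed freely, except near finitely many points. We call $(f,g)\in C^\infty\times C^\infty$ \emph{admissible} if there are $a,b\in C^\infty(S^2)$ such that, with $f_\infty=a(x/r)r^{-\alpha}$ and $g_\infty=b(x/r)r^{-\alpha-1}$,
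\begin{equation}\label{adm}
|f-f_\infty|+r|\nabla(f-f_\infty)|+r|g-g_\infty|=o(r^{-\alpha})\qquad\text{as } r\to\infty .
\end{equation}
If $\mu=-1$ we also require $\|a\|_{C^1}+\|b\|_{C^0}$ to be below a constant depending only on $p$. If $\mu=1$ there is no size condition. For either sign, all smooth compactly supported data are admissible. We denote by $U$ the self-similar solution with data $(f_\infty,g_\infty)$ constructed in Proposition~\ref{prop:U}. The main results are as follows.

\begin{thm}\label{thm:1}
For all admissible $(f,g)$ there is a finite set $Z\subset\R^3$ with the following property. Given an open set $O\supset Z$ and $\eps>0$, there are data $(\tilde f,\tilde g)$ with
\[
\tilde f-f,\ \tilde g-g\in C_c^\infty(O),\qquad \|\tilde f-f\|_{L^\infty}\le\eps,
\]
for which the following holds.

\emph{(i)} The solution $u$ of \eqref{NLW} with $u[0]=(\tilde f,\tilde g)$ exists and is smooth on all of $\R^{3+1}$, and $u-U=o(\rho^{-\alpha})$ as $\rho\to\infty$.

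\emph{(ii)} There are $\eta_0,C>0$, depending on $u$, with the following property. Let $(f_1,g_1)$ and $(f_2,g_2)$ be smooth, with
\[
\eta:=\|(f_1,g_1)\|_{\cH}+\sup_x r^\alpha\big(|f_2|+r|\nabla f_2|+r|g_2|\big)\le\eta_0,
\]
and let $w$ be the small scattering solution with data $(f_1,g_1)$. Then the solution $u'$ with data $(\tilde f+f_1+f_2,\tilde g+g_1+g_2)$ is smooth on $\R^{3+1}$, and $|u'-u-w|\le C\eta\rho^{-\alpha}$. If $(f_2,g_2)=0$, then $u'-U-w=o(\rho^{-\alpha})$ as $\rho\to\infty$.
\end{thm}

\begin{thm}\label{thm:2}
If $\mu=1$ and $(f,g)$ are admissible and radial, then Theorem~\ref{thm:1} holds with $Z=\{0\}$.
\end{thm}

To compare with \cite[Theorems 1.1, 1.2]{KS}, take $(f,g)=(f_\infty,g_\infty)$ near infinity, with $a\not\equiv0$. Then $\tilde f\notin L^{3/\alpha}$, so the $\cH$-norm of $(\tilde f,\tilde g)$ is infinite. The $\dot H^s\times\dot H^{s-1}$-norm is finite for every $s>s_c$, since the region $r\sim2^j$ contributes $O(2^{j(s_c-s)})$. The amplitude on $\{|x|\ge1\}$ is as large as we like, for either sign. In the defocusing case, Theorem~\ref{thm:2} replaces a lower bound on this amplitude by the exact prescription of both data outside any ball about the origin. The tail can then also be large: at every time, the norm of $u(t)$ in $L^{3/\alpha,\infty}$, and hence in $\dot B^{s_c}_{2,\infty}$, is $\gtrsim\|a\|_{L^{3/\alpha}(S^2)}$.

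Both theorems follow from a characterization of the sets $O$ that work. A change of the data in $O$ cannot be felt at times $t\neq0$ in
\[
D(O)=\{(t,x):|t|\le\dist(x,O)\},
\]
and this turns out to be the only obstruction. Solutions on $D(O)$ are understood in the sense of Kirchhoff's formula, see \eqref{int} below.

\begin{thm}\label{thm:3}
Let $(f,g)$ be admissible and let $O$ be an open set containing $0$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a continuous solution on $D(O)$ with data $(f,g)$ which is $O(\rho^{-\alpha})$.
\item[(b)] Some data differing from $(f,g)$ by functions in $C_c^\infty(O)$ have a smooth solution on $\R^{3+1}$ which is $O(\rho^{-\alpha})$.
\item[(c)] The conclusion of Theorem~\ref{thm:1} holds for this $O$ and all $\eps>0$.
\end{itemize}
\end{thm}

If $Z$ is only required to be locally finite, global existence needs no hypothesis at infinity.

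\begin{thm}\label{thm:4}
For either sign and all $(f,g)\in C^\infty\times C^\infty$ there is a locally finite set $Z\subset\R^3$ such that, for every open $O\supset Z$, some smooth solution of \eqref{NLW} on $\R^{3+1}$ satisfies $u[0]=(f,g)$ outside of $O$.
\end{thm}

We do not decide whether one can take $Z=\emptyset$ when $\mu=1$, which is the global regularity problem. Two weaker improvements of Theorem~\ref{thm:1} would already solve that problem for $C_c^\infty$ data, and both are false for $\mu=-1$. Indeed, suppose that some $C_c^\infty$ data blow up. Sums of distant translates then show that no bound on $\#Z$ can hold uniformly in the data. Next, translate the data so that the blow-up is determined by an annulus $\{1<r<L\}$ containing their support, and add up the rescalings to the annuli $\{L^j<r<L^{j+1}\}$, $j\ge0$. The sum obeys \eqref{adm} with $a=b=0$ and $O(r^{-\alpha})$ in place of $o(r^{-\alpha})$, and no compactly supported change makes its solution global. We also point out that our corrections are not radial and not small in energy, and that the remainder in (ii) is estimated pointwise rather than in $\cH$.

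As in \cite{KS}, we build an approximate solution from a self-similar one and then complete it to an exact solution. In Section~\ref{sec:ss} we construct $U$ by a continuity argument. In Section~\ref{sec:app} we join $U$ to the given solution on $D(O)$. This produces an error $F$ which vanishes on $D(O)$ and decays faster than scaling predicts, but which is in no way small.

The main step is Section~\ref{sec:rem}, where $F$ is cancelled. We send in many free waves of wavelength $\la$. Each focuses to a large amplitude $A$ at a random point, and the foci fill a fraction $A^{-p}$ of the support of $F$. The $p$-th power of the sum of these waves then averages to a prescribed function, whereas all lower powers average to zero. Thus the waves exert a force, but hardly change the linearized equation. Away from the foci they are uniformly small, by square root cancellation. This reaches the points on light rays issuing from $O$. The remaining points are reached by using such a force to emit a second generation of waves. The theorems are proved in Section~\ref{sec:ex}, and Section~\ref{sec:lin} contains the linear theory about large self-similar solutions.

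Let us turn to earlier work. For $\mu=1$, global regularity is due to J\"orgens \cite{Jo} when $p<5$, and to Struwe \cite{St} and Grillakis \cite{Gr} when $p=5$. For $p>5$, Kenig and Merle \cite{KM} and Killip and Visan \cite{KV} proved it assuming a bound in $\cH$. Real defocusing blow-up was recently found by Cadiot, Ionescu and Palasek \cite{CIP}, for instance for $p=7$ in dimensions $d\ge6$; see also Shao, Wei and Zhang \cite{SWZ}. Small self-similar solutions were constructed by Pecher \cite{Pe} and Planchon \cite{Pl}.

Besides \cite{KS}, the results closest to ours are the following. Beceanu and Soffer \cite{BS} constructed, for both signs, stable forward global solutions of large amplitude from radial outgoing data. Luk, Oh and Yang \cite{LOY} obtained radial solutions of infinite critical norm which are global in both time directions, without a large amplitude statement. Dong, Wyatt and Zhao \cite{DWZ} proved forward global existence for nonradial sums of dispersed data and an outgoing short pulse, small in $L^{3/\alpha}$. In each of these works the data have a special structure on all of $\R^3$.

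Several of our tools have a history. Weighted $L^\infty$ estimates for Kirchhoff's formula go back to John \cite{John}, and the scaling multiplier to Morawetz \cite{Mo}. Norms of Kato type are applied to \eqref{NLW} in \cite{BS}, and concentrating free waves are studied by G\'erard \cite{Ge}. The idea of generating a force from high frequencies is known from control theory \cite{AS}, from backreaction in general relativity \cite{HL}, and from convex integration \cite{DS}, which Qu and Zhang \cite{QZ} apply to weak solutions of semilinear wave equations. Here the correction is smooth, and the remaining error is removed by a contraction.

\section{Self-similar solutions}\label{sec:ss}

\subsection{The perturbative equation}
Points of $\R^{3+1}$ are written $z=(t,x)$, and $\jb z=(1+|z|^2)^{1/2}$. Let $S(f,g)$ be the free wave with data $(f,g)$, and for $t\ge0$ let
\[
GF(t,x)=\frac1{4\pi}\int_{|x-y|\le t}\frac{F(t-|x-y|,y)}{|x-y|}\,dy .
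\]
For $t\le0$ we define $G$ by reflection, and we shall write most arguments for $t\ge0$ only. The Cauchy problem takes the form
\begin{equation}\label{int}
u=S(f,g)-\mu G(u^p).
\end{equation}
A closed set is \emph{causal} if it contains, with each point, the solid light-cone between that point and $\{t=0\}$. Examples are $D(O)$, $\{\rho\le R\}$, and $\{|t|\le cr\}$ with $c\le1$. Equation \eqref{int} makes sense on any causal set. We use the following classical consequences of Picard iteration and Gronwall's inequality, see \cite{Jo,So}. Locally bounded solutions are unique. If $S(f,g)$ is bounded, then a bounded solution exists for short times, and continues as long as it stays bounded. A locally bounded solution with smooth data is smooth in the interior of its causal domain.

Put $\kappa=(|t|-r)/\rho\in[-1,1]$.

\begin{lem}\label{lem:basic}
Let $0<\beta<1$, and let $J\subset[-1,1]$ be an interval. Then $G(\rho^{-2-\beta}1_{\kappa\in J})\lesssim|J|\rho^{-\beta}$. If $|f|+r|\nabla f|+r|g|\le r^{-\beta}$, then $|S(f,g)|\lesssim\rho^{-\beta}$.
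\end{lem}

\begin{proof}
For radial $F$ we have $GF=\frac1{2r}\int_0^t\int_{|r-t+s|}^{r+t-s}r'F(s,r')\,dr'ds$. Using $\rho'=s+r'$ and $\kappa'=(s-r')/\rho'$ as variables, we get
\[
G(\rho^{-2-\beta}1_{\kappa\in J})\le\frac{|J|}{4r}\int_{|t-r|}^{t+r}\rho'^{-\beta}\,d\rho'\lesssim|J|\rho^{-\beta}.
\]
Next, $S(f,g)$ is the mean of $f+(y-x)\cdot\nabla f+tg$ over the sphere $|y-x|=t$. The mean of $|y|^{-\gamma}$ is $(2tr)^{-1}\int_{|t-r|}^{t+r}s^{1-\gamma}ds$, which is $\lesssim\rho^{-\gamma}$ for $0<\gamma<2$.
\end{proof}

For functions on $\R^{3+1}\setminus\{0\}$ set
\[
\|v\|=\sup\rho^\alpha|v|,\qquad\|v\|_*=\limsup_{\rho\to\infty}\rho^\alpha|v| .
\]
Let $X$ be the Banach space of continuous functions on $\R^{3+1}\setminus\{0\}$ with $\|v\|<\infty$. We need two closed subspaces. The space $X_h$ consists of the functions which are homogeneous of degree $-\alpha$, and $X_0$ of those with $\rho^\alpha v\to0$ both as $\rho\to0$ and as $\rho\to\infty$. Let $Y=\rho^{-2}X$ and $Y_0=\rho^{-2}X_0$, with the norm $\|\rho^2F\|$.

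Split a source $F$ with $\|\rho^2F\|<\infty$ by a cutoff at $\rho\sim R$. Apply Lemma~\ref{lem:basic} with $\beta=\frac12>\alpha$ to the inner part, and with $\beta=\alpha$ to the outer part. Letting $R\to0$ shows that $G$ maps $Y$ into $X$. Letting $R\to\infty$ gives the second of the estimates
\begin{equation}\label{GJ}
\|G(F1_{\kappa\in J})\|\le C_1|J|\,\|\rho^2F\|,\qquad \|G(F1_{\kappa\in J})\|_*\le C_1|J|\,\|\rho^2F\|_* .
\end{equation}
Since $\{\rho\le R\}$ is causal, it follows that $G$ maps $Y_0$ into $X_0$. The same splitting shows that $S(f_\infty,g_\infty)\in X_h$, and that $\|S(f-f_\infty,g-g_\infty)\|_*=0$ for admissible data.

Outside of the light-cone, large potentials are harmless.

\begin{lem}\label{lem:volt}
Let $D\subset\{|t|\le r\}$ be causal. Suppose that $v=h-G(Vv)$ on $D$, where $|V|\le M\rho^{-2}$ and $\|v1_D\|<\infty$. Then $\|v1_D\|\le C(M)\|h\|$ and $\|v1_D\|_*\le C(M)\|h\|_*$.
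\end{lem}

\begin{proof}
Divide $[-1,0]$ into finitely many intervals $J_1,J_2,\dots$, ordered from left to right, with $C_1M|J_i|\le\frac12$. Let $m_i=\|v1_D1_{\kappa\in J_i}\|$. The sets $\{\kappa\le c\}$ with $c\le0$ are causal, so \eqref{GJ} gives $m_i\le\|h\|+\frac12\sum_{j\le i}m_j$. Now use induction on $i$. The proof for $\|\cdot\|_*$ is the same.
\end{proof}

The focusing waves will be large in $X$, but small in the norm
\[
\|\fy\|_K=\big\|G(|\fy|^{p-1}\rho^{-\alpha})\big\|^{\frac1{p-1}} .
\]
This is a supremum of weighted $L^{p-1}$ norms over cones. Lemma~\ref{lem:basic} and H\"older's inequality give
\begin{equation}\label{hol}
\|\fy\|_K\lesssim\|\fy\|,\qquad\|G(\fy_1\cdots\fy_{p-1}v)\|\le\|\fy_1\|_K\cdots\|\fy_{p-1}\|_K\,\|v\| .
\end{equation}
Let $K_0$ be the set of continuous functions on $\R^{3+1}$ which are $\|\cdot\|_K$-limits of elements of $X_0$.

Fix a small constant $c_0=c_0(p)>0$. We call $\bar u$ a \emph{background} if either $\bar u\in X_h$, or $\bar u$ is continuous on $\R^{3+1}$ and $\|\bar u-\bar U\|_*=0$ for some $\bar U\in X_h$. If $\mu=-1$ we also require $\|\bar u\|_*\le c_0$. The next result is proved in Section~\ref{sec:lin}.

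\begin{prop}\label{prop:pert}
Let $\bar u$ be a background. There are $\delta,C>0$ such that, for $\fy\in K_0$ and $h\in X$ with $\|\fy\|_K+\|h\|\le\delta$, the equation
\begin{equation}\label{pert}
v=h-\mu G\big((\bar u+\fy+v)^p-\bar u^p-\fy^p\big)
\end{equation}
has a solution $v\in X$ with $\|v\|\le C(\|\fy\|_K+\|h\|)$. Moreover:
\begin{itemize}
\item[(1)] If $h\in X_0$, then $v\in X_0$.
\item[(2)] If $\bar u\in X_h$, then $\delta$ and $C$ depend only on an upper bound for $\|\bar u\|$. If also $\fy=0$ and $h\in X_h$, then $v\in X_h$.
\item[(3)] If $\bar u$ is continuous on $\R^{3+1}$ and $u=\bar u+\fy+v$ solves \eqref{int} with smooth data, then $u$ is smooth on $\R^{3+1}$.
\end{itemize}
\end{prop}

Our first application is the existence of $U$.

\begin{prop}\label{prop:U}
Let $a,b\in C^\infty(S^2)$, with $\|a\|_{C^1}+\|b\|_{C^0}$ small if $\mu=-1$. Then there is a background $U\in X_h$ which solves \eqref{int} with data $(f_\infty,g_\infty)$.
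\end{prop}

For $\mu=-1$ this is Proposition~\ref{prop:pert} with $\bar u=\fy=0$ and $h=S(f_\infty,g_\infty)$. Let $\mu=1$. We show below that any solution $U\in X_h$ with data $\theta(f_\infty,g_\infty)$, $0\le\theta\le1$, satisfies
\begin{equation}\label{apriori}
\|U\|\le C(a,b).
\end{equation}
Proposition~\ref{prop:pert}(2), with $\bar u=U$ and $h=(\theta'-\theta)S(f_\infty,g_\infty)$, then lets us increase $\theta$ by a fixed amount. Starting from $U=0$, we reach $\theta=1$ in finitely many steps.

\subsection{The exterior of the light-cone}
In $\{|t|<r\}$ the solution $U$ is locally bounded, hence smooth. For $\omega\in S^2$ and $0\le\vartheta<\frac\pi2$ put $Q(\vartheta,\omega)=U(\sin\vartheta,\omega)$. By homogeneity, \eqref{NLW} becomes
\[
Q_{\vartheta\vartheta}+(1-2\alpha)\tan\vartheta\;Q_\vartheta-\Delta_{S^2}Q+\alpha(1-\alpha)Q+Q^p=0 .
\]
Supercriticality means that $\alpha<\frac12$, so the singular term is a damping. The energy is therefore nonincreasing, and $Q$ is bounded in $H^1(S^2)$ and in $L^q(S^2)$ for all $q<\infty$. Let $L_i$ be the rotation vector fields, and set
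\[
E_1=\sum_i\int_{S^2}(L_iQ_\vartheta)^2+|\nabla L_iQ|^2+\alpha(1-\alpha)(L_iQ)^2 .
\]
Commuting the equation with $L_i$ and discarding the damping term, we find
\[
E_1'\lesssim E_1^{1/2}\|Q\|_{L^{4(p-1)}}^{p-1}\sum_i\|L_iQ\|_{L^4}\lesssim E_1 .
\]
Hence $Q$ is bounded in $H^2(S^2)\subset L^\infty(S^2)$, uniformly for $\vartheta<\frac\pi2$. By continuity, $|U|\le C(a,b)\rho^{-\alpha}$ on $\{|t|\le r\}$.

\subsection{The interior of the light-cone}
Let $W$ be the restriction of $U$ to the hyperboloid $\mathbb H^3=\{t^2-r^2=1,\ t>0\}$. Then
\[
-\Delta_{\mathbb H^3}W-\alpha(2-\alpha)W+W^p=0,
\]
so $W$ is smooth. The free wave $\Psi=r^{-1}\big((t+r)^{1-\alpha}-(t-r)^{1-\alpha}\big)$ is homogeneous of degree $-\alpha$, and comparable to $\rho^{-\alpha}$ on $\{r\le t\}$. On $\mathbb H^3$ it solves the linear part of this equation, and therefore
\[
\operatorname{div}\big(\Psi^2\nabla(W/\Psi)\big)=\Psi^2W^{p-1}\,(W/\Psi).
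\]
Since $W^{p-1}\ge0$, the maximum principle applies on every geodesic ball. Letting the radius tend to infinity, we see that $|U/\Psi|$ is bounded by its maximum on the light-cone. This proves \eqref{apriori}, and with it Proposition~\ref{prop:U}. \qed

\section{The approximate solution}\label{sec:app}

In this section $(f,g)$ are admissible. We first find the set $Z$.

\begin{lem}\label{lem:Z}
There is a finite set $Z\ni0$ such that condition \emph{(a)} of Theorem~\ref{thm:3} holds for every open $O\supset Z$. If $\mu=1$ and $(f,g)$ are radial, one can take $Z=\{0\}$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B(0,1))$ equal $1$ near $0$. By \eqref{adm} and Lemma~\ref{lem:basic}, the free wave $h$ with data $(1-\chi(x/R))(f-f_\infty,g-g_\infty)$ tends to zero in $X$ as $R\to\infty$. Fix $R$ large, and apply Proposition~\ref{prop:pert} with $\bar u=U$ and $\fy=0$. On the set $\{r\ge R+|t|\}$, the function $U+v$ is a solution with data $(f,g)$, and it is $O(\rho^{-\alpha})$.

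There is also a bounded solution on a slab $\{|t|\le T\}$, where $0<T\le1$, and the two solutions agree on their common domain. Choose a finite set $Z\ni0$ with $\dist(x,Z)\le T$ for $|x|\le R+1$. For $|x|>R+1$ we then have $\dist(x,Z)\le|x|-R$. Thus, for $O\supset Z$,
\[
D(O)\subset\{|t|\le T\}\cup\{r\ge R+|t|\},
\]
and the first claim follows.

In the radial defocusing case, we must solve on $\{r\ge\delta+|t|\}$ for any given $0<\delta<R$. As long as the solution $u$ exists there, it is radial, and equal to $U+v$ for $r\ge R+t$. The energy inequality on the region $\{\delta+s\le r\le R+2t-s,\ 0\le s\le t\}$ gives
\[
\int_{\delta+t}^{R+t}u_r(t,r)^2r^2\,dr\lesssim\int_{|x|\le R+2t}\big(|\nabla f|^2+g^2+f^{p+1}\big)\,dx\lesssim(1+t)^{1-2\alpha}.
\]
By Cauchy--Schwarz, $|u(t,r)-u(t,R+t)|\le C(\delta,R)(1+t)^{-\frac12-\alpha}$ for $\delta+t\le r\le R+t$. So $u$ continues for all times and is $O(\rho^{-\alpha})$.
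\end{proof}

Next we extend the solution on $D(O)$ to all of space-time, at the price of an error.

\begin{lem}\label{lem:app}
Let $0\in O$ and assume condition \emph{(a)} of Theorem~\ref{thm:3}. Then there are a background $\bar u$, continuous on $\R^{3+1}$ with $\|\bar u-U\|_*=0$, and a function $F\in Y_0$ vanishing on $D(O)$, such that
\begin{equation}\label{app}
\bar u=S(f,g)-\mu G(\bar u^p)+GF .
\end{equation}
\end{lem}

\begin{proof}
Let $u_0$ be the solution on $D=D(O)$. Note that $D\subset\{|t|\le r\}$. The difference $u_0-U$ satisfies the equation of Lemma~\ref{lem:volt} with
\[
h=S(f-f_\infty,g-g_\infty),\qquad V=\mu\sum_{j=0}^{p-1}u_0^jU^{p-1-j}.
\]
Hence $\|(u_0-U)1_D\|_*=0$. Let $U_1$ be $U$ cut off near the origin. The function $\jb z^\alpha(u_0-U_1)$ is continuous on $D$ and vanishes at infinity. By Tietze's theorem it extends to $\R^{3+1}$ with the same properties. This gives a continuous extension $u_1$ of $u_0$ with $\|u_1-U\|_*=0$. Put
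\[
\bar u=S(f,g)-\mu G(u_1^p),\qquad F=\mu(\bar u^p-u_1^p).
\]
Then \eqref{app} holds. As $D$ is causal, $\bar u=u_0$ on $D$, so $F=0$ there. Finally $\bar u-U=h-\mu G(u_1^p-U^p)$, whence $\|\bar u-U\|_*=0$ by \eqref{GJ}, and $F\in Y_0$.
\end{proof}

\section{Removing the error by focusing waves}\label{sec:rem}

Let $I(O)=\{\dist(x,O)<|t|\}$ be the complement of $D(O)$. The following result does not involve the background, and places no restriction on the size of $F$.

\begin{prop}\label{prop:rem}
Let $O\neq\emptyset$ be open, and let $F\in Y_0$ vanish on $D(O)$. For every $\eps>0$ there is a function $\fy=N+e$, with $N\in C_c^\infty(I(O))$, $e\in C^\infty(\R^{3+1})$ and $\fy[0]\in C_c^\infty(O)^2$, such that
\[
\|N\|_K\le\eps,\qquad|e|\le\eps\jb z^{-\frac12},\qquad\|G(\Box\fy+\mu\fy^p+F)\|\le\eps .
\]
\end{prop}

Since $\alpha<\frac12$, such a function satisfies $\fy\in X_0$ and $\|e\|+\|\fy\|_K\lesssim\eps$.

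\subsection{A random superposition}
We begin with a local version.

\begin{lem}\label{lem:rand}
Let $0\le t_0<t_1$, $|x_1-x_0|=t_1-t_0$ and $\delta>0$. Let $\cB\subset\R^{3+1}$ be a sufficiently small ball centered at $(t_1,x_1)$, and let $0\le F\in C_c^\infty(\cB)$. For every $\eps>0$ there is a smooth free wave $\fy=N+e$, with $\fy[t_0]$ compactly supported in $B(x_0,\delta)$ and $N\in C_c^\infty(\cB)$, such that
\[
\|N\|_K\le\eps,\qquad|e|\le\eps\jb z^{-\frac12},\qquad\|G(N^p-F)\|\le\eps .
\]
\end{lem}

\begin{proof}
We may assume that $\overline\cB\subset\{t>0\}$, and that there is an open cap $\Omega\subset S^2$ about $(x_1-x_0)/(t_1-t_0)$ with
\begin{equation}\label{cap}
|y-(s-t_0)\omega-x_0|\le\delta/4\qquad\text{for }(s,y)\in\cB,\ \omega\in\Omega .
\end{equation}
If $(t-|x-y|,y)\in\cB$, then $y$ is bounded, and $|x-y|\gtrsim|z|$ when $|z|$ is large. In particular,
\begin{equation}\label{GB}
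G(1_\cB)\lesssim\jb z^{-1}.
\end{equation}

\emph{Step 1: the profile.} Pick $\omega_1\ne\omega_2$ in $\Omega$. Let $0\le q\in C_c^\infty(\R^3\setminus\{0\})$ be supported in the cone over $\Omega$, and positive at $\omega_1$, $\omega_2$ and $\omega_2/(p-3)$. The free wave
\[
\psi(t,x)=\int\cos(x\cdot\xi-t|\xi|)\,q(\xi)\,d\xi
\]
has Schwartz data, so
\begin{equation}\label{psi}
|\psi(z)|\lesssim\jb z^{-1}\jb{|t|-|x|}^{-2}.
\end{equation}
In particular $\psi\in L^4\cap L^\infty(\R^{3+1})$. We claim that $\int\psi^p\,dz>0$.

The space-time Fourier transform of $\psi$ is a nonnegative measure. So for $k=2$ and $k=p-2$, the transform of $\psi^k$ is a nonnegative $L^2$ function. It dominates a multiple of the push-forward of $q(\xi_1)\cdots q(\xi_k)\,d\xi$ under the map
\[
(\xi_1,\dots,\xi_k)\mapsto\Big(-\sum|\xi_i|,\ \sum\xi_i\Big).
\]
This map is a submersion wherever the directions $\xi_i/|\xi_i|$ are not all equal. It takes the value $(-2,\omega_1+\omega_2)$ both at $(\omega_1,\omega_2)$ and at $(\omega_1,\frac{\omega_2}{p-3},\dots,\frac{\omega_2}{p-3})$. Hence both transforms are bounded below near that value, and Plancherel's theorem gives $\int\psi^2\psi^{p-2}>0$. We normalize $q$ so that $\int\psi^p\,dz=1$.

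\emph{Step 2: the foci.} Let $\la>0$ be small. Constants below may depend on $F$, $\psi$ and $\cB$, but not on $\la$. Set
\[
A=\la^{-\frac3{2p}},\qquad m=\la^{-\frac52},\qquad\ell=\la^{\frac34},\qquad\sigma=\la^{\frac1{28}} .
\]
As $p\ge7$, we have
\begin{equation}\label{par}
mA^p\la^4=1,\qquad m\ell^4=A^p\la^2=\la^{\frac12},\qquad A\la/\ell=(mA^2\la^3)^{\frac12}=A\la^{\frac14}\le\sigma .
\end{equation}
Let $P\ge0$ be smooth and $\Z^4$-periodic with mean $1$, supported within distance $\frac18$ of $\Z^4$. Put $F_\ell(z)=F(z)P(z/\ell)$. Independently for each $j\in\Z^4$, select either no point or one point $\zeta_j$ in the ball of radius $\ell/8$ about $\ell j$. The probability of selecting a point in a subset $E$ of this ball is to be $m\int_EF_\ell$. This is possible because $m\ell^4\ll1$. At most $O(\ell^{-4})=O(\la^{-3})$ points are selected. Sums over $j$ will run over the selected points, so that
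\begin{equation}\label{mean}
\E\sum_j\Theta(\zeta_j)=m\int\Theta(\zeta)F_\ell(\zeta)\,d\zeta
\end{equation}
for any continuous function $\Theta$.

Let $\chi\in C_c^\infty(\{|z|<\frac14\})$ equal $1$ near $0$, with $0\le\chi\le1$. We split a single wave into a near and a far part,
\[
n(z)=A\psi(z/\la)\chi(z/\ell),\qquad d(z)=A\psi(z/\la)\big(1-\chi(z/\ell)\big),
\]
and define
\[
N=\sum_jn(\cdot-\zeta_j),\qquad e_0=\sum_jd(\cdot-\zeta_j).
\]
Then $N+e_0$ is a free wave, and $N\in C_c^\infty(\cB)$ for small $\la$. The summands of $N$ have disjoint supports. Consequently, each of the three functions $e_0$, $G(N^{p-1})$ and $G(N^p)$ is a sum $\Xi(z)=\sum_j\Theta(z,\zeta_j)$ of independent terms, where
\[
\Theta(z,\zeta)=d(z-\zeta)\qquad\text{or}\qquad\Theta(z,\zeta)=G\big(n^k(\cdot-\zeta)\big)(z),\quad k\in\{p-1,p\}.
\]

\emph{Step 3: the fluctuations.} We claim that in all three cases, for $\zeta\in\supp F$,
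\begin{equation}\label{three}
|\Theta|\lesssim\sigma\jb z^{-1},\qquad m\int\Theta^2F_\ell\,d\zeta\lesssim\sigma^2\jb z^{-2},\qquad|\nabla_z\Theta|\lesssim\la^{-3}.
\end{equation}
The gradient bound follows from $|\nabla d|+|\nabla n^k|\lesssim A^p/\la$ and \eqref{GB}. For the far part, \eqref{psi} gives $|d(z-\zeta)|\lesssim A\la/\max(\ell,|z-\zeta|)$, which implies the first bound. It also gives, with $\zeta=(s,y)$,
\[
d(z-\zeta)^2\lesssim A^2\la^2|z-\zeta|^{-2}\big\langle\la^{-1}(|t-s|-|x-y|)\big\rangle^{-4}.
\]
We use $|z-\zeta|\gtrsim|z|$ for large $z$, and $|z-\zeta|\ge|x-y|$ otherwise. Integrating first in $s$, and then in $y$ over a bounded set, we obtain $m\int\Theta^2F_\ell\lesssim mA^2\la^3\jb z^{-2}$. This suffices by \eqref{par}.

For the near parts, we insert the bound $|n(s',y')|^k\lesssim A^p\jb{y'/\la}^{-6}$ into the formula for $G$. Arguing as for \eqref{GB}, we get $|\Theta|\lesssim A^p\la^2\jb z^{-1}=\la^{1/2}\jb z^{-1}$. Moreover $m\|n^k\|_{L^1}\lesssim A^{k-p}$, so
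\begin{equation}\label{first}
m\int|\Theta|F_\ell\,d\zeta\le G\big(m|n|^k*F_\ell\big)\lesssim A^{k-p}G(1_\cB)\lesssim A^{k-p}\jb z^{-1}.
\end{equation}
Multiplying the last two bounds gives $m\int\Theta^2F_\ell\lesssim\la^{1/2}\jb z^{-2}$. This proves \eqref{three}.

We now use Bernstein's inequality \cite[Chapter 2]{BLM} in the following form. If independent centered random variables are bounded by $B$ and have total variance at most $B^2$, then for $\tau\ge B$ their sum exceeds $\tau$ in modulus with probability at most $2e^{-c\tau/B}$. For fixed $z$, it follows that
\[
\mathbb P\big(|\Xi(z)-\E\Xi(z)|>\la^{\frac1{30}}\jb z^{-1}\big)\le2\exp\big(-c\la^{-\frac1{420}}\big).
\]
Take a $\la^{-20}$-net of $\{|z|\le\la^{-10}\}$ with $O(\la^{-120})$ points. For small $\la$, there is an outcome for which none of these events occurs, at any point of the net and for any of the three sums. Fix such an outcome. Between the points of the net we use $|\nabla\Xi|+|\nabla\E\Xi|\lesssim\la^{-6}$. For $|z|\ge\la^{-10}$ we use $|\Xi|+|\E\Xi|\lesssim\la^{-3}\jb z^{-1}$. Altogether,
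\begin{equation}\label{fluct}
|\Xi(z)-\E\Xi(z)|\lesssim\la^{\frac1{30}}\jb z^{-\frac12}\qquad\text{for all }z .
\end{equation}

\emph{Step 4: the means.} By \eqref{mean},
\[
\E e_0(z)=mA\int\psi\Big(\frac{z-\zeta}\la\Big)\Big(1-\chi\Big(\frac{z-\zeta}\ell\Big)\Big)F_\ell(\zeta)\,d\zeta .
\]
Since $q$ vanishes near $0$, we can write $\psi=\Delta^8\tilde\psi$, where $\tilde\psi$ also obeys \eqref{psi}. The other two factors vary on the scale $\ell$. Integrating by parts, we obtain
\[
|\E e_0|\lesssim mA(\la/\ell)^{16}\jb z^{-1}\lesssim\la\jb z^{-1}.
\]
With \eqref{fluct}, this gives $|e_0|\lesssim\la^{1/30}\jb z^{-1/2}$.

Next, $p-1$ is even and $\rho^{-\alpha}$ is bounded on $\cB$. So \eqref{first} and \eqref{fluct} imply
\[
\|N\|_K^{p-1}\lesssim\|G(N^{p-1})\|\lesssim A^{-1}+\la^{\frac1{30}}\to0\qquad\text{as }\la\to0 .
\]

Finally, $\E G(N^p)=G(mn^p*F_\ell)$. By \eqref{par} and $\int\psi^p=1$,
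\begin{align*}
|mn^p*F_\ell-F_\ell|(z)&\le\int|\psi(z')|^p\,\big|\chi(\la z'/\ell)^pF_\ell(z-\la z')-F_\ell(z)\big|\,dz'\\
&\lesssim\int|\psi(z')|^p\min\big(1,\la^{\frac14}|z'|\big)\,dz'\to0 .
\end{align*}
Both functions are supported in $\cB$. In view of \eqref{GB} and \eqref{fluct}, we will have $\|G(N^p-F)\|\to0$ once we know that $\|G(F_\ell-F)\|\to0$. Using \eqref{GB} again, it is enough to prove that $G(F_\ell-F)\to0$ locally uniformly. Expand $P-1$ in its absolutely convergent Fourier series, which has no constant term. For a single frequency $(\tau,\xi)$ and bounded $z$, we have
\begin{align*}
\big|G\big(Fe^{i(\tau t+\xi\cdot x)}\big)(z)\big|&\le\int_{S^2}\Big|\int_0^\infty F(t-s,x+s\omega)\,e^{is(\xi\cdot\omega-\tau)}s\,ds\Big|\,d\omega\\
&\lesssim\int_{S^2}\jb{\xi\cdot\omega-\tau}^{-1}d\omega .
\end{align*}
This tends to zero as $|\tau|+|\xi|\to\infty$. The frequencies which occur have size at least $1/\ell$, so the convergence follows.

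\emph{Step 5: localizing the data.} At time $t_0$, the phase in the integral defining $\psi((z-\zeta)/\la)$ has $\xi$-gradient
\[
\la^{-1}\big(x-y+(s-t_0)\xi/|\xi|\big),\qquad \zeta=(s,y).
\]
By \eqref{cap}, its length is $\gtrsim\la^{-1}\jb x$ when $|x-x_0|\ge\delta/2$. On that set, the data $(N+e_0)[t_0]$ and all their derivatives are therefore $O(\la^k\jb x^{-k})$ for every $k$. Multiply these data by a fixed function in $C_c^\infty(B(x_0,\delta))$ which equals $1$ on $B(x_0,\delta/2)$, and let $\fy$ be the resulting free wave. The data have changed by $O(\la)$ in every Schwartz seminorm. Hence $\fy=N+e$ with $|e-e_0|\lesssim\la\jb z^{-1}$. Taking $\la$ small completes the proof.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:rem}}
Let $\cR$ be the set of $F\in Y_0$ for which the conclusion holds for every $\eps$. It is closed in $Y_0$, and $-\cR=\cR$ because $p$ is odd. If $\|\fy_1\|_K,\|\fy_2\|_K\le1$, then \eqref{hol} gives
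\begin{equation}\label{cross}
\big\|G\big((\fy_1+\fy_2)^p-\fy_1^p-\fy_2^p\big)\big\|\lesssim\|\fy_1\|\,\|\fy_2\|_K .
\end{equation}
This shows that $\cR$ is closed under addition. Indeed, given $F_1,F_2\in\cR$, we first choose $\fy_1$ for $F_1$. Its norm $\|\fy_1\|$ may be large, but it is finite. We then choose $\fy_2$ for $F_2$ so that the right side of \eqref{cross} is small as well, and use $\fy_1+\fy_2$.

We also note the following consequence of \eqref{hol}. If $\|N\|_K,\|e\|\le1$, then
\begin{equation}\label{Ne}
\|G((N+e)^p-N^p)\|\lesssim\|e\| .
\end{equation}

Now let $z_1=(t_1,x_1)\in I(O)$. We claim that $C_c^\infty(\cB)\subset\cR$ for a small ball $\cB\subset I(O)$ centered at $z_1$. By time reversal we may assume $t_1>0$. Every function in $C_c^\infty(\cB)$ is a difference of two nonnegative ones. So it suffices to show that $-\mu F\in\cR$ whenever $0\le F\in C_c^\infty(\cB)$.

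Suppose first that $|x_1-x_0|=t_1$ for some $x_0\in O$. Then the claim follows from \eqref{Ne} and Lemma~\ref{lem:rand}, applied with $t_0=0$ and $B(x_0,\delta)\subset O$.

In general, pick $x_*\in O$ with $|x_1-x_*|<t_1$, and then $x_0$ with
\[
|x_0-x_*|+|x_1-x_0|=t_1 .
\]
Both summands are positive. Put $t_0=|x_0-x_*|$. By the first case, $C_c^\infty(\cB_0)\subset\cR$ for some ball $\cB_0$ centered at $(t_0,x_0)$. Choose $0<\delta<t_1-t_0$ such that $[t_0,t_0+\delta]\times\overline{B(x_0,2\delta)}\subset\cB_0$, and take $\cB\subset\{t>t_0+\delta\}$ small. Let $\fy=N+e$ be given by Lemma~\ref{lem:rand}. Let $\theta(t)$ be a smooth cutoff with $\theta=0$ for $t\le t_0$ and $\theta=1$ for $t\ge t_0+\delta$. The function
\[
\fy_1=\theta\fy=N+\theta e
\]
has zero data at $t=0$, and $G(\fy_1^p-F)$ is small by \eqref{Ne}. By finite propagation speed, $F_1:=\Box\fy_1$ belongs to $C_c^\infty(\cB_0)$, and hence to $\cR$. Choose $\fy_2$ for $F_1$ so that the right side of \eqref{cross} is small. Then
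\begin{align*}
\Box(\fy_1+\fy_2)+\mu(\fy_1+\fy_2)^p-\mu F={}&\big(\Box\fy_2+\mu\fy_2^p+F_1\big)+\mu\big(\fy_1^p-F\big)\\
&+\mu\big((\fy_1+\fy_2)^p-\fy_1^p-\fy_2^p\big),
\end{align*}
and $G$ maps each of the three terms to a function of small norm. This proves the claim.

A partition of unity now gives $C_c^\infty(I(O))\subset\cR$. Every $F\in Y_0$ which vanishes on $D(O)$ is a limit in $Y_0$ of such functions. \qed

\section{From the approximate solution to an exact one}\label{sec:ex}

\subsection{Perturbations in the critical space}
Fix $(t,x)$. For a function $w$ on $\R^{3+1}$, let $Tw(y)=w(t-|x-y|,y)$ be its trace on the backward cone. If $w$ is a free wave, the energy flux identity bounds $\|\nabla Tw\|_{L^2}$. So Sobolev's inequality and Duhamel's formula give
\begin{equation}\label{flux}
\|TS(f,g)\|_{L^6(\R^3)}\lesssim\|(f,g)\|_{\dot H^1\times L^2},\qquad\|TGF\|_{L^6(B(x,t))}\lesssim\|F\|_{L^1([0,t];L^2)} .
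\end{equation}

\begin{lem}\label{lem:trace}
Let $f,g,F$ be smooth. Then $w=S(f,g)+GF$ satisfies
\[
\|w\|_K\lesssim\|(f,g)\|_\cH+\|F\|_{L^1_t\dot H^{s_c-1}},
\]
and $w\in K_0$ if the right side is finite.
\end{lem}

\begin{proof}
Let $|x-y|\le t$, and put $\rho=t+|x|$ and $\rho'=t-|x-y|+|y|$. If $\rho'<\rho/2$, then $|x-y|\ge\rho/4$ and $|y|\le\rho'\le\rho$. So in all cases
\begin{equation}\label{ker}
\frac{\rho^\alpha\rho'^{-\alpha}}{|x-y|}\lesssim\frac1{|x-y|}+\frac1{|y|}.
\end{equation}
The right side is bounded in $L^{3,\infty}_y$. H\"older's inequality in Lorentz spaces now gives
\[
\|w\|_K^{p-1}\lesssim\sup_{t,x}\big\||Tw|^{p-1}\big\|_{L^{3/2,1}}\lesssim\sup_{t,x}\|Tw\|_{L^{3/\alpha,2}}^{p-1}.
\]
In addition to \eqref{flux}, the operator $TS$ is bounded from $\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$ to $L^\infty$, uniformly in $(t,x)$. By real interpolation with parameters $(1-2\alpha,2)$, it is bounded from $\cH$ to $L^{3/\alpha,2}$. Together with Duhamel's formula and Minkowski's inequality, this proves the estimate for compactly supported $f,g,F$. In that case $w=O(\jb z^{-1})$, so $w\in X_0$.

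In general, cut off $f,g,F$ smoothly at distance $R$ from the origin. As $R\to\infty$, the truncations converge in the norms on the right side, and the corresponding solutions converge pointwise to $w$. By Fatou's lemma they also converge to $w$ in $\|\cdot\|_K$.
\end{proof}

We also need the standard small data theory \cite{LS,KM}. If $(f_1,g_1)$ are smooth and small in $\cH$, then their solution $w$ is smooth on $\R^{3+1}$, scatters in $\cH$, and satisfies
\[
\|w^p\|_{L^1_t\dot H^{s_c-1}}\lesssim\|w\|_{L_t^{p-1}L_x^{3(p-1)}}^{p-1}\|w\|_{L_t^\infty\dot H^{s_c}}\lesssim\|(f_1,g_1)\|_\cH^p .
\]
By Lemma~\ref{lem:trace},
\begin{equation}\label{w}
w\in K_0,\qquad\|w\|_K\lesssim\|(f_1,g_1)\|_\cH .
\end{equation}

\subsection{The proofs of Theorems~\ref{thm:1}, \ref{thm:2}, \ref{thm:3}}
Theorems~\ref{thm:1} and \ref{thm:2} follow from Theorem~\ref{thm:3} and Lemma~\ref{lem:Z}. In Theorem~\ref{thm:3}, it is clear that (c) implies (b). Assume (b), with data $(\tilde f,\tilde g)$ and solution $u$. The cone of a point of $D(O)$ with $t\ne0$ does not meet $\{0\}\times O$. Hence $u-S(\tilde f-f,\tilde g-g)$ is a solution on $D(O)$ with data $(f,g)$, and (a) holds.

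Now assume (a), and take $\bar u$ and $F$ from Lemma~\ref{lem:app}. This fixes the constant $\delta$ of Proposition~\ref{prop:pert}. We may assume $\eps\ll\delta$. Take $\fy$ from Proposition~\ref{prop:rem}, and put
\[
h=-G(\Box\fy+\mu\fy^p+F).
\]
Since $G\Box\fy=\fy-S(\fy[0])$, we have $h\in X_0$. So Proposition~\ref{prop:pert} provides a solution $v\in X_0$ of \eqref{pert}. Adding \eqref{app} and \eqref{pert}, we see that $u=\bar u+\fy+v$ solves
\[
u=S(\tilde f,\tilde g)-\mu G(u^p),\qquad(\tilde f,\tilde g)=(f,g)+\fy[0].
\]
It is smooth by Proposition~\ref{prop:pert}(3). Also $\|u-U\|_*=0$, because $\fy,v\in X_0$. Since $N$ vanishes near $t=0$, we have $|\tilde f-f|=|e(0,\cdot)|\le\eps$. This proves (i).

The solution $u$ is itself a background. In view of \eqref{w} and Lemma~\ref{lem:basic}, for small $\eta$ we may apply Proposition~\ref{prop:pert} with $\bar u=u$, $\fy=w$ and $h=S(f_2,g_2)$. We obtain $v$ with $\|v\|\le C\eta$ such that $u'=u+w+v$ is a smooth solution with the perturbed data. If $(f_2,g_2)=0$, then $v\in X_0$. This proves (ii). \qed

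\subsection{The proof of Theorem~\ref{thm:4}}
There is a smooth solution $u_0$ with data $(f,g)$ on a neighborhood of $\{t=0\}$. Let $\{\chi_j\}_{j\ge1}\subset C_c^\infty(\R^3)$ be a locally finite partition of unity. Let $\theta\in C_c^\infty((-1,1))$ equal $1$ near $0$, and for small $\tau_j\in(0,1)$ put
\[
\Phi_0=\sum_j\chi_j(x)\theta(t/\tau_j)u_0 .
\]
A spherical shell of thickness $\tau_j$ meets $\supp\chi_j$ in a set of measure $O_j(\tau_j)$. By \eqref{ker}, the $K$-norm of the $j$-th summand therefore tends to zero with $\tau_j$. So we can arrange that $\Phi_0\in K_0$ and $\|\Phi_0\|_K\le\eta$, where $\eta=\eta(p)$ is small. The error $F=\Box\Phi_0+\mu\Phi_0^p$ is supported in $\{|t|\le1\}$, and vanishes on an open neighborhood of $\{t=0\}$. Choose a locally finite set $Z$ such that $\{|t|\le\dist(x,Z)\}$ lies in this neighborhood.

Let $O\supset Z$ be open, and set $O_j=\{x\in O:\dist(x,\supp\chi_j)<2\}$. Then $\chi_jF\in C_c^\infty(I(O_j))$. The sets $O_j$ are bounded, and the families $\{O_j\}$ and $\{I(O_j)\}$ are locally finite. We define $\Phi_j=\Phi_{j-1}+\fy_j$ inductively. Here $\fy_j=0$ if $\chi_jF=0$. Otherwise $\fy_j=N_j+e_j$ is given by Proposition~\ref{prop:rem} for $O_j$, $\chi_jF$ and some $\eps_j\le2^{-j}\eta$.

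Consider the monomials in the expansion of $\Phi_j^p-\Phi_{j-1}^p-\fy_j^p$. Each of them either contains $e_j$, or contains both $N_j$ and $\Phi_{j-1}$. In the latter case we may replace one factor $\Phi_{j-1}$ by $\Phi_{j-1}1_{I(O_j)}$. This function has finite norm $\|\cdot\|$, because $I(O_j)\cap\supp\Phi_0$ is bounded. By \eqref{hol}, we can thus choose $\eps_j$ so small that
\[
h_j=G\big(\Box\fy_j+\mu\Phi_j^p-\mu\Phi_{j-1}^p+\chi_jF\big)\qquad\text{satisfies}\qquad\|h_j\|\le2^{-j}\eta .
\]
The functions $\Phi_j$ converge locally uniformly to some $\Phi\in K_0$ with $\|\Phi\|_K\lesssim\eta$. Summing over $j$, we get
\[
\Phi=S(\tilde f,\tilde g)-\mu G(\Phi^p)+\sum_jh_j,\qquad(\tilde f,\tilde g)=(f,g)+\sum_j\fy_j[0],
\]
where the last sum is locally finite. Apply Proposition~\ref{prop:pert} with $\bar u=0$, $\fy=\Phi$ and $h=-\sum_jh_j$. Then $\Phi+v$ is a smooth solution on $\R^{3+1}$ with data $(\tilde f,\tilde g)$. \qed

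\section{Solvability of the perturbative equation}\label{sec:lin}

It remains to prove Proposition~\ref{prop:pert}. The main point is that a nonnegative self-similar potential of any size causes no growth in $X$.

\begin{lem}\label{lem:lin}
Let $V_0$ be continuous away from $0$ and homogeneous of degree $-2$, with $|V_0|\le M\rho^{-2}$. Assume that $V_0\ge0$ or that $M$ is small. Then $\|v\|\le C(M)\|v+G(V_0v)\|$ for all $v\in X$.
\end{lem}

\begin{proof}
For small $M$ this follows from \eqref{GJ}. So let $V_0\ge0$, and suppose that $h=v+G(V_0v)$ satisfies $\|h\|\le1$. Constants may depend on $M$. Put $\Gamma=\{r<t\}$, and write
\[
v=h_1+w,\qquad h_1=h-G(1_{\{|t|\le r\}}V_0v),\qquad w=-G(1_\Gamma V_0v)
\]
for $t\ge0$. Lemma~\ref{lem:volt} gives $\|h_1\|\lesssim1$. The function $w$ vanishes outside of $\Gamma$, and
\[
\Box w+V_0w=F:=-1_\Gamma V_0h_1,\qquad\|F(t)\|_{L^2}\lesssim t^{-\frac12-\alpha}.
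\]
A priori we know that $\|\Box w(t)\|_{L^2}\lesssim\|v\|\,t^{-\frac12-\alpha}$, which is integrable at $t=0$ because $\alpha<\frac12$. So $w$ is a finite energy solution, and
\begin{equation}\label{zero}
\|\nabla_{t,x}w(t)\|_{L^2}+t^{-1}\|w(t)\|_{L^2}\to0\qquad\text{as }t\to0 .
\end{equation}

Let $\Lambda w=tw_t+rw_r+w$, and consider
\[
E(t)=\int\frac t2\big(w_t^2+|\nabla w|^2\big)+w_t(rw_r+w)\,dx+\frac t2\int V_0w^2\,dx .
\]
By the usual integration by parts, the first integral has derivative $\int\Box w\,\Lambda w\,dx$. To treat the second, put $\tilde w(t,\xi)=tw(t,t\xi)$, so that $\p_t\tilde w(t,\xi)=(\Lambda w)(t,t\xi)$. The potential term equals $\frac12\int V_0(1,\xi)\tilde w^2\,d\xi$, and so its derivative is $\int V_0w\,\Lambda w\,dx$. Therefore
\[
E'=\int F\,\Lambda w\,dx .
\]
On the other hand, $\int w_r^2\,dx=\int(w_r+w/r)^2\,dx$, and $r\le t$ on the support of $w$. As $V_0\ge0$, it follows that
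\[
2tE\ge\int t^2w_t^2+(rw_r+w)^2+2tw_t(rw_r+w)\,dx=\|\Lambda w\|_{L^2}^2 .
\]
Thus $E'\lesssim t^{-\alpha}E^{1/2}$. Integrating from $t=0$ with the help of \eqref{zero}, we obtain in turn
\[
E^{\frac12}\lesssim t^{1-\alpha},\qquad\|\p_t\tilde w\|_{L^2}=t^{-\frac32}\|\Lambda w\|_{L^2}\lesssim t^{-\alpha},\qquad\|w\|_{L^2}=t^{\frac12}\|\tilde w\|_{L^2}\lesssim t^{\frac32-\alpha}.
\]
Consequently $\|\Box w(t)\|_{L^2}\lesssim t^{-\frac12-\alpha}$, now with a constant independent of $v$.

Fix $(t,x)\in\Gamma$. The second estimate in \eqref{flux} applies to the source $1_\Gamma|V_0v|$, by the positivity of $G$ and monotone convergence. It gives $\|Tw\|_{L^6(B(x,t))}\lesssim t^{\frac12-\alpha}$. Distinguishing the cases $|x-y|\le t/2$ and $|x-y|>t/2$, we find
\[
|G(V_0w)(t,x)|\lesssim\int_{B(x,t)}\Big(\frac1{t^2|x-y|}+\frac1{t|y|^2}\Big)|Tw(y)|\,dy\lesssim t^{-\alpha},
\]
since the bracket has norm $\lesssim t^{-1/2}$ in $L^{6/5}(B(x,t))$. Hence $w=GF-G(V_0w)$ satisfies $\|w\|\lesssim1$.
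\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pert}]
Let $V=\mu p\bar u^{p-1}$, and set $L_\theta v=v+\theta G(Vv)$ for $0\le\theta\le1$. We claim that
\begin{equation}\label{L}
\|v\|\le C\|L_\theta v\|\qquad\text{for }v\in X,
\end{equation}
uniformly in $\theta$. If $\bar u\in X_h$, this is Lemma~\ref{lem:lin}, and $C$ depends only on an upper bound for $\|\bar u\|$.

Otherwise $V$ is bounded, and $V_0=\mu p\bar U^{p-1}$ satisfies $\rho^2(V-V_0)\to0$ as $\rho\to\infty$. Let $h=L_\theta v$. For large $R$, Lemma~\ref{lem:lin} and \eqref{GJ} give
\[
\|v\|\le C\|h\|+C\|G((V-V_0)v)\|\le C\|h\|+C\|v1_{\rho\le R}\|+\tfrac12\|v\| .
\]
On the causal set $\{\rho\le R\}$ we have $G(\rho^{-\alpha})\le\rho^2G(\rho^{-2-\alpha})\lesssim R^{2-\alpha}$. So
\[
v-h=-\theta G(Vh)-\theta G(V(v-h))
\]
is bounded there, and Gronwall's inequality bounds it by $C(R)\|h\|$. This proves \eqref{L}.

By the method of continuity, $L_1$ is invertible on $X$ and on $X_0$, and also on $X_h$ if $\bar u\in X_h$. Equation \eqref{pert} now reads
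\[
v=L_1^{-1}\big(h-\mu G\mathcal N(v)\big).
\]
Here $\mathcal N(v)$ is a combination of monomials $\bar u^i\fy^jv^k$ of degree $p$ in which $j\le p-1$, and in which $j\ge1$ or $k\ge2$. If $\|\fy\|_K,\|v\|,\|v'\|\le1$, then \eqref{hol} gives
\begin{align*}
\|G\mathcal N(v)\|&\lesssim\|\fy\|_K+\|v\|^2,\\
\|G\mathcal N(v)-G\mathcal N(v')\|&\lesssim\big(\|\fy\|_K+\|v\|+\|v'\|\big)\|v-v'\|,
\end{align*}
with constants depending on a bound for $\|\bar u\|$. Approximating $\fy$ by elements of $X_0$, we see that $G\mathcal N$ maps $X$ to $X$ and $X_0$ to $X_0$. It preserves $X_h$ if $\bar u\in X_h$ and $\fy=0$. The contraction principle yields $v$, together with (1) and (2).

For (3), decrease $\delta$ so that $\|v\|\le c_0$. If $R$ is small, there is a smooth solution $u'$ on $\{\rho\le R\}$ with the same data as $u$, and $|u|,|u'|\le2c_0\rho^{-\alpha}$ on that set. By \eqref{GJ},
\[
\|(u-u')1_{\rho\le R}\|\lesssim c_0^{p-1}\|(u-u')1_{\rho\le R}\| .
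\]
Hence $u=u'$ near the origin. So $u$ is locally bounded on $\R^{3+1}$, and therefore smooth.
\end{proof}

\end{document}
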